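\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremL}{Theorem}
\renewcommand{\thetheoremL}{\Alph{theoremL}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\dd}{\mathrm d}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\sX}{\mathsf X}
\newcommand{\sY}{\mathsf Y}
\newcommand{\sfs}{\mathsf s}
\newcommand{\sfg}{\mathsf g}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1} (\emph{#2}).}

\begin{document}

\title[Classification of generalized semitoric systems]{Cartographic projections and the classification of generalized semitoric systems}
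\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F=(J,H)\colon M\to\R^2$ be a proper integrable system on a connected symplectic $4$-manifold, with non-degenerate singularities and no hyperbolic blocks, such that $J$ generates an effective circle action. Pelayo, Ratiu and V\~u Ng\d{o}c attached to $F$ a planar region, its cartographic projection, assuming that $J$ has connected fibers and a discrete bifurcation set. They asked which regions arise. We remove both assumptions: the first always holds, while the second may fail at every point. We then determine exactly which regions arise. Finally, we prove that the region, marked with the focus-focus values and their Taylor series, is a complete invariant, and we find its range. The results extend to non-proper $F$ with compact fibers, provided that $J$ has connected fibers.
\end{abstract}

\maketitle

\section{Introduction}

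In this paper $(M,\omega)$ is a connected symplectic $4$-manifold, possibly non-compact, and $S^1=\R/2\pi\Z$. A map on a subset of $\R^2$ is called smooth if it is locally the restriction of a smooth map.

\subsection{Definitions}

An \emph{integrable system} is a smooth map $F=(J,H)\colon M\to\R^2$ whose components Poisson commute and are independent almost everywhere. We put $B:=F(M)$. Pelayo, Ratiu and V\~u Ng\d{o}c \cite{PRV} call $F$ \emph{generalized semitoric} if it satisfies four conditions.
\begin{enumerate}[(H.i)]
\item The flow of $J$ is an effective $S^1$-action.
\item All singularities of $F$ are non-degenerate, without hyperbolic blocks.
\item $F$ is proper.
\item The fibers of $J$ are connected, its bifurcation set $\Sigma_J\subset J(M)$ is discrete, and each critical value of $J$ has a neighborhood over which the critical set of $J$ has finitely many components.
\end{enumerate}
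We study two larger classes.

\begin{definition}
A \emph{proper system} is an integrable system satisfying (H.i)--(H.iii). An \emph{extended semitoric system} is one satisfying (H.i) and (H.ii), such that the fibers of $F$ are compact and the fibers of $J$ are connected.
\end{definition}

\begin{definition}\label{def:iso}
An \emph{isomorphism} from $F_1$ to $F_2$ is a symplectomorphism $\varphi\colon M_1\to M_2$ together with a diffeomorphism $G=(x,h(x,y))\colon B_1\to B_2$, such that $\partial_yh>0$ and $F_2\circ\varphi=G\circ F_1$.
\end{definition}

\subsection{Singularities}

By (H.ii), every singular point is transversally elliptic, elliptic-elliptic or focus-focus. The first two types account for the edges and corners of $B$. A focus-focus fiber is a torus pinched at $k\geq1$ points, and the action variables have monodromy around it. The normal forms that we use are stated in Section~\ref{sec:app}.

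\subsection{Toric and semitoric systems}

The image of a compact toric system is a convex polygon \cite{At,GS}, and it determines the system \cite{De}. When $J$ is proper, V\~u Ng\d{o}c \cite{VN07} obtained a convex polygon by cutting $B$ along vertical half-lines issuing from the focus-focus values. These systems were classified by Pelayo and V\~u Ng\d{o}c \cite{PV09,PV11} in the simple case, and by Palmer, Pelayo and Tang \cite{PPT} in general. Compact almost-toric systems are classified in \cite{Ta}, and non-compact toric manifolds in \cite{KL}.

Less is known when $J$ is not proper, as happens for the spherical pendulum. Under (H.i)--(H.iv), \cite[Theorem B]{PRV} constructs a \emph{cartographic map}, which flattens the affine structure of $B$. Assuming that two further sets $\partial K^\pm$ are discrete, \cite[Theorem C]{PRV} writes its image as a countable union of regions of four types. That paper asks whether every connected union of such regions occurs.

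The closest later work is that of Hohloch, Sabatini, Sepe and Symington \cite{HSSS} on \emph{faithful semitoric systems}. There $F$ need only be proper onto its image, but connectedness and finiteness assumptions on $J$ are retained. They construct cartographic maps, describe all of them, and classify the systems without focus-focus points. In the presence of such points they obtain an invariant, as a first step toward a classification.

\subsection{Goal of this article}

We show that (H.iv) and the hypothesis on $\partial K^\pm$ can be dropped (Theorems~\ref{B} and \ref{D}). We classify all extended semitoric systems (Theorems~\ref{A} and \ref{Cl}); these include the proper systems and the faithful semitoric systems. We also answer the question of \cite{PRV}. The answer is negative, already for an open square, and Theorem~\ref{D} gives necessary and sufficient conditions. Theorem~\ref{E} shows that the critical values of $J$ can be dense, and that cartographic maps may fail to exist if one assumes neither properness of $F$ nor connectedness of the fibers of $J$.

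Several ingredients come from earlier work. The cuts are those of \cite{Sy,VN07}. The classification near one focus-focus fiber is due to V\~u Ng\d{o}c \cite{VN03} and Pelayo and Tang \cite{PT}, and we use it in the form given in \cite{PPT}. Gluing by sheaf cohomology goes back to \cite{Du,LT,Zu03}. Our connectedness proof is a local-to-global argument in the spirit of \cite{CDM}. Other connectedness criteria, based on Morse theory and on the shape of $B$, are in \cite{PRV15,Si}.

\section{Marked regions}\label{sec:regions}

We first describe the space in which the invariant takes its values. A point of $\R^2$ is written $b=(x_b,y_b)$, and $u_+:=\max(u,0)$. For $X\subset\R^2$ and $T\subset\R$ we put $X_T:=X\cap(T\times\R)$. The sets $X_t:=X_{\{t\}}$ are the \emph{slices} of $X$.

A \emph{cone} with apex $b$ is the plane, a closed half-plane with $b$ on its boundary, or a closed sector at $b$ with angle in $(0,\pi)$. It is \emph{rational} if its edges have rational directions. A rational cone is \emph{unimodular} if it is not a sector, or if its primitive edge vectors form a basis of $\Z^2$.

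\subsection{Cuts}

Let $X\subset\R^2$ have connected slices. Let $N$ be a closed discrete subset of $X$ contained in its interior, with \emph{multiplicities} $k_c\in\Z_{>0}$ and \emph{signs} $\epsilon_c=\pm1$ for $c\in N$. The \emph{cut} at $c$ is
\[
\ell_c:=\{b\in X_{x_c}\mid \epsilon_c(y_b-y_c)\geq0\}.
\]
If every $b\in X\setminus N$ lies on finitely many cuts, put
\[
\kappa(b):=\sum_{c\,:\,b\in\ell_c}\epsilon_ck_c .
\]
The function $\kappa$ is constant on each component of $X_t\setminus N$, and it increases by $k_c$ as one moves up through $c$. Its value just below $c$ is denoted by $\kappa^-(c)$.

\begin{definition}
The signs $\epsilon$ are \emph{admissible} if $\kappa$ is defined and every $b\in X\setminus N$ has a neighborhood in which $\kappa$ vanishes off the vertical line through $b$.
\end{definition}

The points $c\in N$ then have the same property, since $\kappa$ is constant on each non-central vertical segment of a small square around $c$. If the cuts form a locally finite family in $X$, the signs are admissible.

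Let $\tau_b^m(x,y):=(x,\,y+m(x-x_b)_+)$.

\begin{definition}
A \emph{marked region} is a non-empty connected set $\Delta\subset\R^2$ with connected slices, together with data $(N,k,\epsilon)$ as above, such that $\epsilon$ is admissible and, for every $b\in\Delta\setminus N$, the set $\tau_b^{\kappa(b)}(\Delta)$ coincides near $b$ with a unimodular cone with apex $b$. We call $b$ a \emph{corner} if this cone is a sector.
\end{definition}

We write $I:=x(\Delta)$, which is an interval. Let $K^+$ (resp.\ $K^-$) be the set of $t\in I$ such that $\Delta_t$ has a highest (resp.\ lowest) point. Boundaries $\partial K^\pm$ are taken in $I$.

\subsection{Labels and shears}

A \emph{label of order $k$} is a family $(\sfs_i,\sfg_{ij})_{i,j\in\Z/k\Z}$ of real formal power series in $\sX,\sY$ without constant terms, such that
\[
\partial_{\sY}\sfg_{ij}(0)>0,\qquad \sfg_{ii}=\sY,\qquad \sfg_{il}=\sfg_{jl}(\sX,\sfg_{ij}),\qquad \sfs_i=\sfs_j(\sX,\sfg_{ij}).
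\]
Families that differ by a cyclic shift of the indices are identified. For a label $\lambda$ and $n\in\Z$, let $\lambda+n$ be obtained by adding $2\pi n\sX$ to every $\sfs_i$. This $\Z$-action is free, because it adds $2\pi nk$ to the sum of the $\sX$-coefficients of the $\sfs_i$. A \emph{labelled region} is a marked region with a label $\lambda_c$ of order $k_c$ at each $c\in N$.

A \emph{shear} is a map $\Psi(x,y)=(x,y+\psi(x))$, where $\psi\colon I\to\R$ is continuous and piecewise affine, with integer slopes and a locally finite set of break points in $I$. Let $[\psi'](t)=\psi'(t^+)-\psi'(t^-)$ be the jump of the slope, taken to be $0$ at the endpoints of $I$.

\begin{definition}
Two labelled regions are \emph{equivalent} if a shear $\Psi$ maps $(\Delta,N,k)$ onto $(\Delta',N',k')$ and
\begin{equation}\label{eq:shear}
\kappa'(\Psi(b))=\kappa(b)-[\psi'](x_b),\qquad \lambda'_{\Psi(c)}=\lambda_c+\psi'(x_c^-)
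\end{equation}
for all $b\in\Delta\setminus N$ and $c\in N$.
\end{definition}

\section{Summary result: Theorem \ref{A}}

Consider two conditions on a marked region. Both are preserved by equivalence.
\begin{enumerate}
\item[(P)] If $e$ is a finite endpoint of $I$ and $e\notin I$, then one of the sets $K^+$, $K^-$ contains all points of $I$ sufficiently close to $e$.
\item[(D)] Every point of $I$ has a neighborhood $T$ such that $\Delta_T$ contains finitely many marked points and corners, and $T$ contains finitely many points of $\partial K^+\cup\partial K^-$.
\end{enumerate}

\begin{theoremL}\label{A}
The labelled cartographic projection induces a bijection
\[
\frac{\{\text{extended semitoric systems}\}}{\text{isomorphism}}\ \longrightarrow\ \frac{\{\text{labelled regions}\}}{\text{equivalence}}.
\]
Every proper system is extended semitoric, and the classes of proper systems correspond exactly to the regions satisfying {\rm(P)}. The classes of generalized semitoric systems correspond exactly to the regions satisfying {\rm(P)} and {\rm(D)}.
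\end{theoremL}

This follows from Theorems~\ref{B} and \ref{Cl}, where the map is constructed.

\section{Main results: Theorems \ref{B}, \ref{Cl}, \ref{D}, \ref{E}}

Let $F$ be extended semitoric. Let $N\subset B$ be the set of focus-focus values, and $k_c$ the number of critical points over $c\in N$. A \emph{second action} near $b\in B\setminus N$ is a smooth function $a$ with $\partial_ya>0$ such that $(x,a)\circ F$ generates an effective $\T^2$-action near $F^{-1}(b)$.

\begin{definition}\label{def:carto}
Let $\epsilon$ be signs for which $\kappa$ is defined. A \emph{cartographic map} for $\epsilon$ is a continuous map $f=(x,a)\colon B\to\R^2$ such that, for every $b\in B\setminus N$, the function $a+\kappa(b)(x-x_b)_+$ is a second action near $b$. Its image is a \emph{cartographic projection} of $F$.
\end{definition}

Thus $f$ is an orientation preserving integral affine chart where $\kappa=0$, and at a point $b$ of a cut its one-sided derivatives satisfy
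\[
\dd f|_{\rm left}=\begin{bmatrix}1&0\\ \kappa(b)&1\end{bmatrix}\dd f|_{\rm right}.
\]
These are the properties required in \cite[Theorem B]{PRV}.

\begin{theoremL}\label{B}
Every proper system is extended semitoric. If $F$ is extended semitoric, then:
\begin{enumerate}[\rm(1)]
\item $F\colon M\to B$ is proper with connected fibers, $B$ is contractible and has connected slices, and $N$ is closed and discrete in $B$ and lies in its interior;
\item admissible signs exist, and there is a cartographic map for $\epsilon$ if and only if $\epsilon$ is admissible;
\item a cartographic map $f$ is a homeomorphism onto its image, and it makes $\Delta=f(B)$ a marked region;
\item any two cartographic maps differ by a shear that satisfies the first equation in \eqref{eq:shear}. If the signs are the same, the shear is $(x,y+nx+t)$ with $n\in\Z$ and $t\in\R$.
\end{enumerate}
\end{theoremL}

Under (H.iv) the cuts are locally finite for all signs, so Theorem~\ref{B} contains \cite[Theorem B]{PRV}.

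Let $f=(x,a)$ be a cartographic map and $c\in N$. The proof will show that $a+\kappa^-(c)(x-x_c)_+$ is a \emph{nodal action} at $c$, in the sense of Theorem~\ref{thm:ff}. That theorem gives it a label, which we attach to $f(c)$. The result is a \emph{labelled cartographic projection} of $F$.

\begin{theoremL}\label{Cl}
\leavevmode
\begin{enumerate}[\rm(1)]
\item Two extended semitoric systems are isomorphic if and only if their labelled cartographic projections are equivalent.
\item Every labelled region is a labelled cartographic projection of an extended semitoric system which is proper as a map to $I\times\R$.
\item An extended semitoric system is isomorphic to a proper system if and only if its region satisfies {\rm(P)}.
\item An extended semitoric system satisfies {\rm(H.iv)} if and only if its region satisfies {\rm(D)}.
\end{enumerate}
\end{theoremL}

In particular, the discreteness of $\partial K^\pm$ assumed in \cite[Theorem C]{PRV} follows from (H.iv). The next result characterizes the underlying sets.

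\begin{theoremL}\label{D}
A non-empty set $\Delta\subset\R^2$ is a cartographic projection of an extended semitoric system if and only if the following hold.
\begin{enumerate}[\rm(R.1)]
\item $\Delta$ is connected and has connected slices.
\item Near each $b\in\Delta$, the set $\Delta$ coincides with a rational cone with apex $b$.
\item If this cone is a sector (we then call $b$ a \emph{vertex}), its primitive edge vectors $u,v$, pointing away from $b$, satisfy
\[
\begin{cases}
|\det(u,v)|=1&\text{if }u_1v_1\geq0,\\
|\det(u,v)|\equiv0\text{ or }1\pmod{|u_1v_1|}&\text{if }u_1v_1<0.
\end{cases}
\]
\end{enumerate}
The system can be chosen proper if and only if {\rm(P)} holds as well. It can be chosen generalized semitoric if and only if {\rm(P)} holds and the abscissae of the vertices, together with $\partial K^+\cup\partial K^-$, form a locally finite subset of $I$.

In all cases $K^\pm$ are open in $I$. Let $\gamma^+(t)$ and $\gamma^-(t)$ be the supremum and infimum of $y$ on $\Delta_t$. Then $\pm\gamma^\pm$ is lower semicontinuous on $I$, and it is concave and piecewise affine on each component of $K^\pm$. For each regular value $t$ of $J$, the area of $J^{-1}(t)/S^1$ is $2\pi(\gamma^+(t)-\gamma^-(t))$.
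\end{theoremL}

The four types of regions in \cite{PRV} correspond to the four possibilities for membership in $K^+$ and $K^-$.

\begin{theoremL}\label{E}
\leavevmode
\begin{enumerate}[\rm(E.1)]
\item The open square $(0,1)^2$, a region of type IV in the sense of \cite{PRV}, is not a cartographic projection of any proper system.
\item Any two open subsets of $\R$ are the sets $K^+,K^-$ of a proper system. Any lower semicontinuous function $V\colon\R\to(0,\infty]$ is the reduced area function of a generalized semitoric system.
\item There is a proper system for which the set of critical values of $J$ is $\Q$ and neither constant choice of signs is admissible.
\item There is a system satisfying {\rm(H.i)} and {\rm(H.ii)}, proper onto its image and with connected fibers, which has no cartographic map.
\end{enumerate}
\end{theoremL}

\section{Proof of Theorem \ref{B}}\label{sec:B}

We begin with some topology. A \emph{vertical surface} is a connected, second countable Hausdorff space $X$ with a continuous function $x\colon X\to\R$, such that every point has a \emph{chart}. This is an open neighborhood with a homeomorphism $(x,v)$ onto the intersection of a cone with an open coordinate square centered at its apex, the point being sent to the apex. Charts are convex and can be taken arbitrarily small. In particular $X$ is a metrizable surface with boundary.

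A \emph{column} is a connected component of a fiber of $x$. It is a point or a $1$-manifold, possibly with boundary. If a continuous real function is locally injective on a column, then the column is an interval and the function is strictly monotone on it. A point is \emph{lateral} if it is a local extremum of $x$. We call $X$ \emph{planar} if $X\subset\R^2$ has connected slices and has charts in which $v$ increases with $y$ on each slice. Marked regions are planar: use $\tau_b^{\kappa(b)}$ at $b\notin N$ and the identity at the marked points.

\begin{lemma}\label{lem:top}
Let $X$ be a vertical surface and $I=x(X)$.
\begin{enumerate}[\rm(a)]
\item If one point of a column is a local minimum (resp.\ maximum) of $x$, then all its points are. The non-lateral points form a connected dense open set $X'$, and $x\colon X'\to\R$ is open.
\item Suppose that $x$ has connected fibers. Then the lateral points are those over the endpoints of $I$, and $x\colon X\to I$ is open. If $v\colon X\to\R$ is continuous and locally injective on the fibers, then $(x,v)$ is a homeomorphism onto its image.
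\item If $X$ is planar, it contains the graph of a continuous function $\sigma\colon I\to\R$ and is contractible. The sets $K^\pm$ are open in $I$, and the highest (resp.\ lowest) point of $X_t$ depends continuously on $t\in K^+$ (resp.\ $K^-$).
\end{enumerate}
\end{lemma}

\begin{proof}
(a) In a convex chart, a local minimum of $x$ is a global one. So the local minima form a closed subset of $X$ whose intersection with each column is open in the column. The same holds for maxima. Lateral points lie on the boundary of the surface $X$, so $X'$ is connected and dense. A connected neighborhood of $p\in X'$ is mapped by $x$ onto an interval with $x(p)$ in its interior.

(b) If a point over $t$ is a local minimum, then $\{x\geq t\}$ is open and closed by (a), so $t=\min I$. Maxima are similar. Hence $x\colon X\to I$ is open.

The map $(x,v)$ is injective. Suppose that $(x,v)(q_n)\to(x,v)(p)$. By openness there are $p_n\to p$ with $x(p_n)=x(q_n)$. Since $v$ is monotone on columns, the images of the vertical arcs $[p_n,q_n]$ shrink to $(x,v)(p)$. If infinitely many $q_n$ lie outside a compact neighborhood of $p$, then infinitely many of these arcs meet its frontier. A limit of such intersection points differs from $p$ and has the same image, a contradiction. Thus $q_n\to p$.

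(c) Charts give local continuous sections of $x\colon X\to I$. The slices are convex, so a partition of unity gives $\sigma$, and $X$ retracts vertically onto its graph. If $b$ is the highest point of its slice, the cone at $b$ does not contain the upward ray. Its slices therefore have highest points, which vary continuously. Near $b$ they are the highest points of the slices of $X$, because those slices are connected. Lowest points are similar.
\end{proof}

The proof of Theorem~\ref{B} has five steps.

\step{1}{The leaf space}
Assume (H.i), (H.ii), and that $F$ has compact fibers. Let $\cL$ be the space of connected components of the fibers, with the quotient topology, and let $\bar F=(x,y)\colon\cL\to\R^2$ be the induced map. By Theorem~\ref{thm:nf}, $\cL$ is connected, Hausdorff and second countable, the map $M\to\cL$ is proper, and $\bar F$ is locally a homeomorphism onto a set $F(W)$ as in that theorem.

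In case (a) of Theorem~\ref{thm:nf}, $J$ is a function of $\mu_r$ with $2\pi$-periodic flow. Hence $J=\langle n,\mu_r\rangle+{\rm const}$ with $n\in\Z^2$. An element of $S^1$ that fixes an open set acts trivially on $M$, so $n$ is primitive by (H.i). Completing $n$ to a basis of $\Z^2$ gives action coordinates $(x,a)$. Their Jacobian $\partial_ya$ is non-zero, and we choose the sign of $a$ to make it positive. Thus second actions exist, they are locally unique up to $\Z x+\R$, and $(x,a)$ is a chart with values in a unimodular cone. In case (b), $(x,y)$ is itself a chart. So $\cL$ is a vertical surface, and $y$ is strictly monotone on its columns.

\step{2}{If $F$ is proper, then $J$ has connected fibers}
Write $p\sim q$ if $p,q\in\cL$ lie in the same column. We claim that
\begin{equation}\label{eq:closed}
p_n\to p,\quad q_n\to q,\quad p_n\sim q_n\qquad\Longrightarrow\qquad p\sim q .
\end{equation}
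Indeed, $y$ is monotone on the vertical arcs $[p_n,q_n]$, so $\bar F$ is bounded on their union. As $\bar F$ is proper, the arcs lie in a compact set. A subsequence converges in the Hausdorff metric to a connected set that contains $p$ and $q$, and $x$ is constant on this set.

Let $\cL'$ be the set of non-lateral points. Call a connected open set $U\subset\cL'$ \emph{good} if any two of its points with the same abscissa lie in the same column. Charts contained in $\cL'$ are good. Let $U,V$ be good with $U\cap V\neq\varnothing$; we show that $U\cup V$ is good. Let $E$ be the set of $t$ in the open interval $T=x(U)\cap x(V)$ such that the points of $U$ and of $V$ over $t$ lie in one column. Then $E$ is non-empty.

The set $E$ is closed in $T$, by \eqref{eq:closed} and the openness of $x$. To see that it is open, take $t\in E$ and a vertical arc over $t$ from $U$ to $V$. This arc lies in $\cL'$. Cover it by charts $U_1,\dots,U_m\subset\cL'$ so that, with $U_0=U$ and $U_{m+1}=V$, each $U_i\cap U_{i+1}$ meets the arc. Each $x(U_i\cap U_{i+1})$ is a neighborhood of $t$, and every $t'$ in all these neighborhoods belongs to $E$. Hence $E=T$, and $U\cup V$ is good.

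Any two points of $\cL'$ lie in a finite chain of charts, whose union is good by induction. So two points of $\cL'$ with the same abscissa lie in the same column.

Now let $p$ be a local minimum of $x$, with $x(p)=t$. Let $q$ be a point over $t$ which is not a local maximum. In charts at $p$ and $q$ we find points $p_n\to p$ and $q_n\to q$ of $\cL'$ with $x(p_n)=x(q_n)>t$. Hence $p\sim q$ by \eqref{eq:closed}. In particular $q$ is lateral, so $t$ is not in the interval $x(\cL')$. It follows that $x>t$ on $\cL'$, and $x\geq t$ on $\cL$. Then no point over $t$ is a local maximum, so all points over $t$ lie in the column of $p$. Local maxima are treated in the same way.

Thus $x$ has connected fibers. The map $M\to\cL$ is proper with connected fibers, so $J$ has connected fibers too.

\step{3}{Proof of {\rm(1)}}
From now on $F$ is extended semitoric. Then $x\colon\cL\to\R$ has connected fibers, and $\bar F\colon\cL\to B$ is a homeomorphism by Lemma~\ref{lem:top}(b). So $B$ is a planar vertical surface. Statement (1) follows from Step 1 and Lemma~\ref{lem:top}(c).

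\step{4}{Proof of {\rm(2)}}
Take $\sigma$ as in Lemma~\ref{lem:top}(c). Put $\epsilon_c=1$ if $y_c\geq\sigma(x_c)$, and $\epsilon_c=-1$ otherwise. Let $\Omega\subset B$ be compact. The vertical segments joining $\Omega$ to the graph of $\sigma$ fill a compact subset of $B$, which contains every $c\in N$ whose cut meets $\Omega$. There are finitely many such $c$. So the cuts are locally finite and $\epsilon$ is admissible.

Suppose that $(x,a)$ is a cartographic map for some signs, and let $b\notin N$. Then $a$ is smooth at every nearby point $b'$ with $x_{b'}\neq x_b$. If $\kappa(b')\neq0$, then $b'$ is not lateral, and Definition~\ref{def:carto} makes $a$ non-differentiable across the slice of $b'$. Hence $\kappa(b')=0$, and the signs are admissible.

Conversely, let $\epsilon$ be admissible. The condition on $a$ in Definition~\ref{def:carto} is local, and it has the following local solutions:
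\begin{equation}\label{eq:local}
a_b-\kappa(b)(x-x_b)_+\quad\text{near }b\notin N,\qquad a_c-\kappa^-(c)(x-x_c)_+\quad\text{near }c\in N.
\end{equation}
Here $a_b$ is a second action and $a_c$ is a nodal action. To check the second formula, recall that $\kappa$ equals $\kappa^-(c)$ below $c$, equals $\kappa^-(c)+k_c$ above $c$, and vanishes off the line $x=x_c$. Then apply Theorem~\ref{thm:ff}(a).

Away from $N$, two local solutions differ locally by an element of $\Z x+\R$. The same is true at $c\in N$, by continuity and because a punctured disc is connected. The germs of solutions therefore form a covering space of $B$, on whose fibers the discrete group $\Z x+\R$ acts simply transitively. Since $B$ is contractible, a global solution $a$ exists. It is unique up to $\Z x+\R$, and it is everywhere locally of the form \eqref{eq:local}.

\step{5}{Proof of {\rm(3)} and {\rm(4)}}
The function $a$ increases strictly on slices, so $f$ is a homeomorphism onto $\Delta$ by Lemma~\ref{lem:top}(b). It preserves $x$ and the order on slices, so it transports the cuts and $\kappa$. The points of $f(N)$ are interior by invariance of domain. Near $b\notin N$ we have $\tau_{f(b)}^{\kappa(b)}\circ f=(x,a_b)$, which is a chart with values in a unimodular cone. This proves (3).

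Let $(x,a')$ be another cartographic map. By \eqref{eq:local}, near $b\notin N$,
\[
a'-a=nx+t+(\kappa(b)-\kappa'(b))(x-x_b)_+
\]
for some $n\in\Z$ and $t\in\R$. A similar formula holds near each $c\in N$. The slices are connected, so $a'-a=\psi(x)$. Since $x\colon B\to I$ is open, $\psi$ is locally of the displayed form. This proves (4). \qed

\section{Proof of Theorem \ref{Cl}}

Steps 1--3 prove (1), Steps 4--6 prove (2), and Steps 7 and 8 prove (3) and (4).

\step{1}{Invariance}
Let $f'=\Psi\circ f$ be two cartographic maps of one system. By the first equation in \eqref{eq:shear}, their nodal actions at $c$ differ by $\psi(x_c)+\psi'(x_c^-)(x-x_c)$. So the second equation holds too, and the two labelled projections are equivalent. An isomorphism $(\varphi,G)$ preserves second actions, nodal actions and labels. If $f_2$ is a cartographic map of $F_2$, then $f_2\circ G$ is therefore one of $F_1$, with the same labelled projection.

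\step{2}{Local isomorphisms}
Conversely, let $F_1,F_2$ have equivalent labelled projections, given by $f_1,f_2$ and related by a shear $\Psi$. By \eqref{eq:shear}, $\Psi\circ f_1$ is a cartographic map of $F_1$ for the signs of the second region. We may therefore assume that the two labelled projections are equal. Put $G:=f_2^{-1}\circ f_1\colon B_1\to B_2$.

Near a value that is not focus-focus, $G$ identifies action coordinates of $F_1$ with action coordinates of $F_2$. So it is a diffeomorphism there, and it lifts locally to a symplectomorphism by Theorem~\ref{thm:nf}(a).

Let $c$ be a focus-focus value of $F_1$. Let $a_1,a_2$ be the nodal actions given by $f_1,f_2$ at $c$ and $G(c)$. They have the same label $\lambda$, so Theorem~\ref{thm:ff}(c) gives an isomorphism $(\varphi_c,G_c)$ near the two fibers. Then $a_2\circ G_c$ is a nodal action of $F_1$ with label $\lambda$. It equals $a_1+nx+t$, so $\lambda=\lambda+n$ and $n=0$. Evaluation at $c$ gives $t=0$. Thus $f_2\circ G_c=f_1$, that is, $G_c=G$ near $c$.

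Hence $G$ is a diffeomorphism as in Definition~\ref{def:iso}. Replacing $F_1$ by $G\circ F_1$, we obtain a common base $B$, an open cover $(U_i)$, and symplectomorphisms $\varphi_i\colon F_1^{-1}(U_i)\to F_2^{-1}(U_i)$ with $F_2\circ\varphi_i=F_1$. We arrange that each point of $N$ lies in only one $U_i$.

\step{3}{Gluing}
Let $\cA\subset C^\infty_B$ be the sheaf of functions $u$ such that the time-$2\pi$ map of the flow of $u\circ F_1$ is the identity. Through these time-$2\pi$ maps, the abelian sheaf $\mathcal S:=C^\infty_B/\cA$ acts faithfully by symplectomorphisms that preserve $F_1$.

Over $B\setminus N$, every symplectomorphism $\chi$ preserving $F_1$ arises in this way (compare \cite[\S7]{LT}). To see this, work in the model $P_r$ of Section~\ref{sec:app}, where $\chi$ commutes with $\T^2$. On the locus where the $z$'s are real and the $\theta$'s vanish, $z_j\circ\chi$ is odd in $z_j$ and even in the other $z$. By Whitney's theorem on even functions and equivariance, locally
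\[
z_j\circ\chi=z_je^{{\rm i}\beta_j(\mu_r)},\qquad \theta_j\circ\chi=\theta_j+\beta_j(\mu_r),
\]
with smooth real functions $\beta_j$. As $\chi$ is symplectic, the $1$-form on $Q_r$ with components $\beta_j$ is closed. A suitable multiple of a local primitive generates $\chi$.

So the maps $\varphi_j^{-1}\circ\varphi_i$ form a \v Cech $1$-cocycle with values in $\mathcal S$. The sheaf $C^\infty_B$ is fine, hence $H^1(B,\mathcal S)\cong H^2(B,\cA)$. We show that this group vanishes.

The stalk of $\cA$ at $b\notin N$ is $\Z a_b+\Z x+\R$. A section near $c\in N$ has the form $ma_c+nx+t$ off the upward half-line. Smoothness across that half-line forces $m=0$. Let $\iota\colon B\setminus N\to B$ be the inclusion. Taking the coefficient of the second action gives the first of the exact sequences
\[
0\to\Z x+\R\to\cA\to \iota_!\Z\to0,\qquad 0\to \iota_!\Z\to\Z\to\Z_N\to0 .
\]
The space $B$ is a contractible surface with boundary, so constant sheaves on it have no higher cohomology. Also $H^1(N,\Z)=0$, because $N$ is discrete. The second sequence gives $H^2(B,\iota_!\Z)=0$, and the first then gives $H^2(B,\cA)=0$.

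The first \v Cech cohomology of a cover injects into $H^1(B,\mathcal S)$, so our cocycle is a coboundary. After composition with suitable sections of $\mathcal S$, the $\varphi_i$ agree on overlaps. They define an isomorphism from $F_1$ to $F_2$.

\step{4}{A smooth structure on a labelled region}
Let $(\Delta,N,k,\epsilon,\lambda)$ be a labelled region. For $c\in N$, Theorem~\ref{thm:ff}(c) gives a model $F_c\colon W_c\to D_c$ with a nodal action $a_c$ of label $\lambda_c$. We normalize it so that the focus-focus value is $c$ and $a_c(c)=y_c$. After shrinking the discs $D_c$, the maps
\[
\vartheta_c:=\bigl(x,\ a_c-\kappa^-(c)(x-x_c)_+\bigr)
\]
are homeomorphisms onto disjoint open neighborhoods $U_c\subset\Delta$ of the points $c$, in which $\kappa=0$ off the line $x=x_c$.

Use $\vartheta_c^{-1}$ as a chart at $c$, and $\tau_b^{\kappa(b)}$ as a chart on a small neighborhood of $b\notin N$. By admissibility, two charts of the second kind differ locally by a map $(x,y+nx+t)$. For $b\in U_c\setminus\{c\}$, the second component of $\tau_b^{\kappa(b)}\circ\vartheta_c$ is locally a second action of $F_c$, as in \eqref{eq:local}. Thus $\Delta$ becomes a smooth surface with corners, denoted by $\widehat\Delta$. The charts of the second kind define a lattice $\Lambda\subset T^*(\widehat\Delta\setminus N)$. It has $\dd x$ as a primitive section, and over $U_c\setminus\{c\}$ it is the period lattice of $F_c$.

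\step{5}{The symplectic manifold}
In the torus bundle $T^*(\widehat\Delta\setminus N)/2\pi\Lambda$, collapse over each boundary point the subtorus generated by the conormals of the edges through it. This is the boundary reduction of \cite{Sy}, and it yields a symplectic manifold $M^0$. Explicitly, over an integral affine chart $(u_1,u_2)$ with values in $Q_r$, the substitution $z_j=\sqrt{2u_j}\,e^{{\rm i}\theta_j}$ for $j\leq r$ identifies the projection with $\mu_r\colon P_r\to Q_r$. Each corner needs only one chart. Along an edge, a change of chart $(u_1,u_2)\mapsto(u_1,nu_1\pm u_2+t)$ induces the smooth map
\[
(z_1,\theta_2,u_2)\mapsto\bigl(z_1e^{\mp{\rm i}n\theta_2},\ \pm\theta_2,\ \tfrac n2|z_1|^2\pm u_2+t\bigr),
\]
so these identifications are compatible.

By the Darboux--Carath\'eodory theorem at a regular point of the singular fiber, $F_c$ has a Lagrangian section over $D_c$, after a further shrinking. Flowing from this section identifies the part of $M^0$ over $U_c\setminus\{c\}$ with $F_c^{-1}(D_c\setminus\{c\})$, symplectically and over the base \cite{Du}. Glue all the $W_c$ to $M^0$ by these identifications.

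We obtain a space $M$ and a map $\pi\colon M\to\widehat\Delta$. Each piece is the full preimage of an open set, so $M$ is Hausdorff and $\pi$ is proper with connected fibers. Thus $M$ is a connected symplectic manifold. The function $J:=x\circ\pi$ generates an effective $S^1$-action and has connected fibers.

\step{6}{The second integral}
By a partition of unity, there is a smooth vector field $Z$ on $\widehat\Delta$ which is a positive multiple of $\partial_v$ in every chart $(x,v)$. Let $\rho\geq0$ be a smooth proper function on $\widehat\Delta$. We solve
\begin{equation}\label{eq:h}
Zh=\sqrt{1+(Z\rho)^2}.
\end{equation}
In a small chart $U$, extend the coefficients smoothly to the square and integrate in $v$. This gives a smooth solution $h_U$ on $U$. The set $T=x(U)$ is open in $I$. Integrating along slices extends $h_U$ to a function $h_T$ on $\Delta_T$.

We check that $h_T$ is smooth. On a slice $\Delta_t$ with $t\in T$, the points near which $h_T$ is smooth form a non-empty open set. Suppose that $p$ is an accumulation point of this set, and let $U'$ be a small chart at $p$. Then $h_T-h_{U'}=\eta(x)$ on $U'$. The set contains a point $q\in U'$ which is not an end of the slice. The horizontal segment through $q$ in the chart covers a neighborhood of $t$ in $I$, so $\eta$ is smooth near $t$. Thus $h_T$ is smooth near $p$. By connectedness it is smooth along the whole slice. A partition of unity in the variable $x$ combines the $h_T$ into a global solution $h$ of \eqref{eq:h}.

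The map $(x,h)\colon\widehat\Delta\to\R^2$ is an immersion, and it is an embedding by Lemma~\ref{lem:top}(b). Let $s(t)=(t,\sigma(t))$ be a continuous section of $\Delta\to I$. Since $Zh\geq|Z\rho|$,
\[
\rho(b)\leq\rho(s(x_b))+|h(b)-h(s(x_b))| .
\]
Hence $(x,h)$ is proper as a map to $I\times\R$. It follows that $F:=(x,h)\circ\pi$ is an extended semitoric system, proper as a map to $I\times\R$. By construction, the inverse of $(x,h)$ is a cartographic map of $F$, and it has the prescribed labelled image.

\step{7}{Properness}
The sets $K^\pm$ are the same for $B$ and for $\Delta$. If $F$ is proper, then $B$ is closed in $\R^2$. Let $e\notin I$ be a finite endpoint of $I$. Since $(e,0)\notin B$, there is an interval $T\subset I$ adjacent to $e$ such that $B_T$ misses the line $y=0$. The set $B_T$ is connected, so it lies above this line or below it. Its slices are closed, so $T\subset K^-$ or $T\subset K^+$. This is (P).

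Conversely, assume (P). By (1) and (2), we may assume that $F$ is proper as a map to $I\times\R$. Suppose that $K^-$ contains all points of $I$ near a finite endpoint $e\notin I$. The height $H^-(t)$ of the lowest point of $B_t$ is continuous there. Add to $H$ a smooth function of $J$, supported near $e$, so that $H^-(t)\to+\infty$ as $t\to e$. In the case of $K^+$, send the highest point to $-\infty$ instead. After this is done at each such endpoint, $B$ is closed in $\R^2$, and $F$ is proper.

\step{8}{Condition {\rm(H.iv)}}
By the normal forms, the critical set of $J$ consists of the focus-focus points, the points over the corners, and the fibers of $J$ over the endpoints of $I$. So it has finitely many components over $T$ exactly when $\Delta_T$ contains finitely many marked points and corners.

We claim that $\partial K^\pm\subset\Sigma_J$. The map $J^{-1}(t)\to\Delta_t$ is proper with connected fibers, so $J^{-1}(t)$ has $2-\mathbf 1_{K^+}(t)-\mathbf 1_{K^-}(t)$ ends. This number is locally constant off $\Sigma_J$. Both indicator functions are lower semicontinuous, so both are locally constant there, which proves the claim. The set $\Sigma_J$ is closed in $I$ and contains the critical values. Therefore (H.iv) implies (D).

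For the converse, it suffices to show that $J$ is trivial over any open interval $T\subset I$ which contains no critical value and no point of $\partial K^\pm$. Again assume that $F$ is proper as a map to $I\times\R$. Each of the upper and lower boundaries of $B_T$ is then a smooth graph, or is at infinity over all of $T$. After a change of $y$ that is affine on slices, $B_T=T\times Y$ with $Y$ a closed interval.

The vector field $\partial_x$ is tangent to the boundary of $T\times Y$, so it lifts locally to $M$. Indeed, in $P_1$ a field $u_1\alpha\,\partial_{u_1}+\beta\,\partial_{u_2}$ lifts to $\frac12\alpha R+\beta\,\partial_{u_2}$, where $R$ is the radial field of $\C$. A partition of unity gives a global lift. By properness its flow exists as long as that of $\partial_x$ does, and it trivializes $J$ over $T$. \qed

\section{Proof of Theorem \ref{D} and the spherical pendulum}

By Theorems~\ref{B} and \ref{Cl}, we have to decide which sets underlie marked regions. Labels of every order exist, for instance $\sfs_i=0$ and $\sfg_{ij}=\sY$.

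\step{1}{A determinant}
A cone whose projection to the $x$-axis is onto, and which is not the plane, is the hypograph of a concave function or the epigraph of a convex one. Consider a rational hypograph with apex $b$ and primitive edge vectors $u=(-p,-\alpha)$ and $v=(q,\beta)$, where $p,q>0$. Put $\delta:=\alpha q-\beta p$. Concavity means $\delta\geq0$, and then $\delta=|\det(u,v)|$. The hypograph is a unimodular cone exactly when $\delta\in\{0,1\}$. The map $\tau_b^m$ fixes $u$ and replaces $v$ by the primitive vector $(q,\beta+mq)$. It therefore has the effect
\begin{equation}\label{eq:det}
\delta\longmapsto\delta-mpq .
\end{equation}
For epigraphs the same holds with $\tau_b^{-m}$ in place of $\tau_b^m$.

\step{2}{Necessity}
Let $\Delta$ be a marked region. Condition (R.1) is part of the definition. At interior points, and at points where $\kappa=0$, conditions (R.2) and (R.3) are immediate. Let $b$ be a boundary point with $\kappa(b)\neq0$. Its slice contains a marked point, so $b$ is not lateral and is an end of the slice. If it is the highest point, all cuts through it point upward, and $\kappa(b)>0$. By \eqref{eq:det}, $\Delta$ coincides near $b$ with a rational sector for which $\delta\in\kappa(b)pq+\{0,1\}$. The lowest point is treated in the same way. This proves (R.2) and (R.3).

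Every vertex is a corner or lies on a cut. So (D) implies the local finiteness condition of Theorem~\ref{D}.

\step{3}{Sufficiency}
Assume (R.1)--(R.3). The vertices form a closed discrete subset of $\Delta$. Let $w_1,w_2,\dots$ be those with $|\det(u,v)|>1$. At $w_n$ we have $u_1v_1<0$ and
\[
|\det(u,v)|\in m_n|u_1v_1|+\{0,1\}\qquad\text{for some integer }m_n\geq1 .
\]
Mark an interior point of the slice of $w_n$, with multiplicity $m_n$ and with its cut pointing toward $w_n$. Choose it so that the cut is shorter than $1/n$ and than a third of the slice. The cuts are then disjoint and locally finite in $\Delta$. Hence the marked set is closed and discrete, and the signs are admissible. By \eqref{eq:det}, the result is a marked region.

All its corners are vertices, and all marked points lie on slices of vertices. A slice contains at most two vertices and two marked points. So the local finiteness condition of Theorem~\ref{D} implies (D). Condition (P) depends only on the set $\Delta$. Theorem~\ref{Cl} now gives the three characterizations.

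\step{4}{The boundary functions}
The sets $K^\pm$ are open by Lemma~\ref{lem:top}(c). The functions $\pm\gamma^\pm$ are lower semicontinuous because $x\colon\Delta\to I$ is open. On $K^\pm$ they are locally concave and piecewise affine by (R.2), hence concave on each component. If $t$ is a regular value of $J$, then $\kappa=0$ on $\Delta_t$, and $a$ is a second action along the slice. In action-angle coordinates the reduced form is $\pm\dd a\wedge\dd\theta$, which gives the area. \qed

\begin{example}[Spherical pendulum]
One cartographic projection of the spherical pendulum is $\{y\geq\max(0,2x)\}$, as computed in \cite{PRV}. At its vertex $u=(-1,0)$ and $v=(1,2)$. The determinant $2=1\cdot1+1$ records one cut of multiplicity one and one elliptic-elliptic point. By Theorem~\ref{A}, the pendulum is determined among all extended semitoric systems by this region, the height of its single marked point with downward cut, and one power series.
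\end{example}

\section{Proof of Theorem \ref{E}}

For the open square, $I=(0,1)$ and $K^\pm=\varnothing$. So (P) fails, and (E.1) follows from Theorem~\ref{D}.

For (E.2), let $K^\pm\subset\R$ be open, and consider
\[
\bigl(\R\times(0,1)\bigr)\cup\bigl(K^-\times\{0\}\bigr)\cup\bigl(K^+\times\{1\}\bigr)
\qquad\text{and}\qquad
\{0<2\pi y<V(x)\}.
\]
Both sets satisfy (R.1) and (R.2), have no vertices, and have $I=\R$. No slice of the second has a highest or lowest point. Apply Theorem~\ref{Cl} with $N=\varnothing$, and the area formula of Theorem~\ref{D}.

For (E.3), enumerate $\Q$ as $(r_n)_{n\geq1}$. Let $\Delta=\R^2$, and mark the points $(r_n,n)$ and $(r_n,-n)$ with multiplicity one. Let all cuts point away from the $x$-axis. They are locally finite, so Theorem~\ref{Cl} gives a proper system with this marked region. The set of critical values of $J$ is $\Q$. If all signs are made equal, then $\kappa(r_n,0)=\pm1$ for every $n$, so these signs are not admissible.

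For (E.4), let $B=\{1<x^2+y^2<4\}$, with polar angle $\theta$, and put $\alpha=\dd y+\frac12\dd\theta$. This form is closed, and $\alpha(\partial_y)>0$. Let $F$ be the projection to $B$ of the symplectic manifold $M=T^*B/2\pi(\Z\,\dd x+\Z\alpha)$. It is a proper submersion onto $B$ with torus fibers, and it satisfies (H.i). A cartographic map would be a global second action $a$, so $\dd a=\alpha+n\,\dd x$. This is impossible because $\alpha$ is not exact. \qed

\section{Appendix}\label{sec:app}

\subsection{Bifurcation set}

The set $\Sigma_J$ consists of the $t\in J(M)$ that have no open neighborhood in $\R$ over which $J$ is a trivial smooth fibration. It is closed in $J(M)$ and contains the critical values.

\subsection{Normal forms near a leaf}

A \emph{leaf} is a connected component of a fiber of $F$. For $r=0,1,2$, let $P_r=\C^r\times(T^*S^1)^{2-r}$ and $Q_r=[0,\infty)^r\times\R^{2-r}$. Let $\mu_r\colon P_r\to Q_r$ be the standard toric momentum map. Its components are $u_j=|z_j|^2/2$ on a factor $\C$, and $u_j$ on a factor $T^*S^1$ with coordinates $(\theta_j,u_j)$. The following statement combines the action-angle theorem with results of \cite{El,MZ,Zu97}; see \cite[\S3]{HSSS} for an account.

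\begin{theorem}\label{thm:nf}
Assume that $F$ satisfies {\rm(H.ii)} and has compact fibers. Let $L$ be a leaf over $b$. Then $L$ has arbitrarily small open neighborhoods $W$, which are unions of leaves, such that $F\colon W\to F(W)$ is proper with connected fibers and one of the following holds.
\begin{enumerate}[\rm(a)]
\item There are a diffeomorphism $g$ from a neighborhood of $b$ in $\R^2$ onto an open set $V$, with $g(b)=0$, and a symplectomorphism $\varphi\colon W\to\mu_r^{-1}(V)$, such that $\mu_r\circ\varphi=g\circ F$.
\item $F(W)$ is an open disc around $b$, and the critical points of $F$ in $W$ are $k\geq1$ focus-focus points, all on $L$.
\end{enumerate}
\end{theorem}

\subsection{Focus-focus fibers}

Consider case (b), assume (H.i), and translate $b$ to $0$. Number the critical points $p_i$, $i\in\Z/k\Z$, in the cyclic order given by the flow of $H$. Near $p_i$ there are Darboux coordinates \cite{VW} in which
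\[
(x_1\xi_2-x_2\xi_1,\ x_1\xi_1+x_2\xi_2)=E_i\circ F,\qquad E_i(x,y)=(x,e_i(x,y)),\qquad\partial_ye_i>0 .
\]
Put $\Theta(x,y):=-\operatorname{Im}(w\log w-w)$, where $w=x+{\rm i}y$ and $-3\pi/2<\arg w\leq\pi/2$. The next theorem is due to \cite{VN03} for $k=1$ and to \cite{PT} in general. Our normalization follows \cite[\S2.2]{PPT}.

\begin{theorem}\label{thm:ff}
\leavevmode
\begin{enumerate}[\rm(a)]
\item Near $0$ there is a continuous function $a$, unique up to $\Z x+\R$, such that $a$ is a second action off the closed upward half-line from $0$, and $a+kx_+$ is a second action off the closed downward half-line. We call $a$ a \emph{nodal action}.
\item The function $S=2\pi(a-a(0))-\sum_i\Theta\circ E_i$ is smooth near $0$. The Taylor series $\sfs_i$ of $S\circ E_i^{-1}$ and $\sfg_{ij}$ of $e_j\circ E_i^{-1}$ form a label $\lambda(a)$. It does not depend on the Darboux coordinates, it is preserved by isomorphisms, and $\lambda(a+nx+t)=\lambda(a)+n$.
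\item Two germs of such systems along focus-focus fibers over $0$ are isomorphic, in the sense of Definition~\ref{def:iso}, if and only if their labels agree modulo the $\Z$-action. Every label equals $\lambda(a)$ for some germ and some nodal action $a$.
\end{enumerate}
\end{theorem}

In \cite{PT} each $\sfs_i$ is taken modulo $2\pi\sX\Z$. This is equivalent to the formulation above, since the relation $\sfs_i=\sfs_j(\sX,\sfg_{ij})$ forces two lifts to differ by the same multiple of $2\pi\sX$ for all $i$.

\begin{thebibliography}{99}

\bibitem{At} M. F. Atiyah, Convexity and commuting Hamiltonians, \emph{Bull. London Math. Soc.} 14 (1982), 1--15.

\bibitem{CDM} M. Condevaux, P. Dazord, P. Molino, G\'eom\'etrie du moment, \emph{Travaux du S\'eminaire Sud-Rhodanien de G\'eom\'etrie I}, Univ. Claude-Bernard, Lyon, 1988.

\bibitem{De} T. Delzant, Hamiltoniens p\'eriodiques et images convexes de l'application moment, \emph{Bull. Soc. Math. France} 116 (1988), 315--339.

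\bibitem{Du} J. J. Duistermaat, On global action-angle coordinates, \emph{Comm. Pure Appl. Math.} 33 (1980), 687--706.

\bibitem{El} L. H. Eliasson, Normal forms for Hamiltonian systems with Poisson commuting integrals: elliptic case, \emph{Comment. Math. Helv.} 65 (1990), 4--35.

\bibitem{GS} V. Guillemin, S. Sternberg, Convexity properties of the moment mapping, \emph{Invent. Math.} 67 (1982), 491--513.

\bibitem{HSSS} S. Hohloch, S. Sabatini, D. Sepe, M. Symington, Faithful semitoric systems, \emph{SIGMA} 14 (2018), 084.

\bibitem{KL} Y. Karshon, E. Lerman, Non-compact symplectic toric manifolds, \emph{SIGMA} 11 (2015), 055.

\bibitem{LT} E. Lerman, S. Tolman, Hamiltonian torus actions on symplectic orbifolds and toric varieties, \emph{Trans. Amer. Math. Soc.} 349 (1997), 4201--4230.

\bibitem{MZ} E. Miranda, N. T. Zung, Equivariant normal form for nondegenerate singular orbits of integrable Hamiltonian systems, \emph{Ann. Sci. \'Ecole Norm. Sup.} 37 (2004), 819--839.

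\bibitem{PPT} J. Palmer, \'A. Pelayo, X. Tang, Semitoric systems of non-simple type, \emph{Rev. R. Acad. Cienc. Exactas F\'is. Nat. Ser. A Mat.} 118 (2024); arXiv:1909.03501.

\bibitem{PRV} \'A. Pelayo, T. S. Ratiu, S. V\~u Ng\d{o}c, The affine invariant of generalized semitoric systems, arXiv:1307.7516. Published as: The affine invariant of proper semitoric integrable systems, \emph{Nonlinearity} 30 (2017). Theorem letters refer to the 2013 preprint.

\bibitem{PRV15} \'A. Pelayo, T. S. Ratiu, S. V\~u Ng\d{o}c, Fiber connectivity and bifurcation diagrams of almost toric integrable systems, \emph{J. Symplectic Geom.} 13 (2015), 343--386.

\bibitem{PT} \'A. Pelayo, X. Tang, V\~u Ng\d{o}c's conjecture on focus-focus singular fibers with multiple pinched points, \emph{J. Fixed Point Theory Appl.} 26 (2024); arXiv:1803.00998.

\bibitem{PV09} \'A. Pelayo, S. V\~u Ng\d{o}c, Semitoric integrable systems on symplectic 4-manifolds, \emph{Invent. Math.} 177 (2009), 571--597.

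\bibitem{PV11} \'A. Pelayo, S. V\~u Ng\d{o}c, Constructing integrable systems of semitoric type, \emph{Acta Math.} 206 (2011), 93--125.

\bibitem{Si} A. Si, Fiber-connectivity of almost-toric systems in four-dimension, arXiv:2611.02165.

\bibitem{Sy} M. Symington, Four dimensions from two in symplectic topology, \emph{Proc. Sympos. Pure Math.} 71 (2003), 153--208.

\bibitem{Ta} X. Tang, A note on the symplectic classification of almost-toric systems, arXiv:2410.08175.

\bibitem{VN03} S. V\~u Ng\d{o}c, On semi-global invariants for focus-focus singularities, \emph{Topology} 42 (2003), 365--380.

\bibitem{VN07} S. V\~u Ng\d{o}c, Moment polytopes for symplectic manifolds with monodromy, \emph{Adv. Math.} 208 (2007), 909--934.

\bibitem{VW} S. V\~u Ng\d{o}c, C. Wacheux, Smooth normal forms for integrable Hamiltonian systems near a focus-focus singularity, \emph{Acta Math. Vietnam.} 38 (2013), 107--122.

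\bibitem{Zu97} N. T. Zung, A note on focus-focus singularities, \emph{Differential Geom. Appl.} 7 (1997), 123--130.

\bibitem{Zu03} N. T. Zung, Symplectic topology of integrable Hamiltonian systems, II: Topological classification, \emph{Compositio Math.} 138 (2003), 125--156.

\end{thebibliography}

\end{document}
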